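\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{An entropy proof of measure rigidity and equidistribution for $\beta$-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fishbein's theorem on the mean Fourier decay of $\times b$ orbits of points that are typical for a $\times a$ invariant measure. We do so by identifying the limit. For any multiplicatively independent reals $a,b>1$ and any ergodic $\times a$ invariant measure of positive entropy, almost every point equidistributes for Parry measure under $\times b$. In particular the specification hypothesis on $b$ is unnecessary. The proof is a computation with the chain rule for Shannon entropy, modelled on Austin's proof of the Shmerkin--Wu theorem.
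\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and notation}

For a real $\beta>1$ let $T_\beta x=\{\beta x\}$ on $[0,1)$, where $\{\cdot\}$ is the fractional part. The notation $a\nsim b$ means that $\log b/\log a$ is irrational. The number $\beta$ is \emph{specified} if the $\beta$-expansion of $1$ either ends in zeros or has runs of zeros of bounded length.

By R\'enyi \cite{Re} and Parry \cite{Pa}, $T_\beta$ has exactly one absolutely continuous invariant probability measure. This is the \emph{Parry measure} $\nu_\beta$, which is Lebesgue measure when $\beta$ is an integer. A point $x$ \emph{equidistributes for $\nu_\beta$ under $T_\beta$} if
\[
\frac1N\sum_{n=0}^{N-1}f(T_\beta^nx)\longrightarrow\int f\,d\nu_\beta\qquad\text{for all }f\in C[0,1].
\]
We put $e_m(x)=\exp(2\pi imx)$ and $\hat\nu(m)=\int e_m\,d\nu$.

\subsection{Background}

Let $a\nsim b$ be integers. Rudolph \cite{Ru} and Johnson \cite{Jo} settled the positive entropy case of Furstenberg's problem on measures invariant under both $T_a$ and $T_b$. Host \cite{Hos} found a pointwise version for coprime $a,b$: if $\mu$ is $T_a$-invariant and ergodic with positive entropy, then $\mu$-a.e.\ point equidistributes under $T_b$. Hochman and Shmerkin \cite{HS} extended this to all real $a\nsim b$ with $b$ a Pisot number, and Hochman \cite{Ho} later gave a short Fourier-analytic proof for integers.

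Fishbein carried Hochman's method beyond Pisot numbers, with a weaker conclusion.

\begin{thm}[{\cite[Theorem 1.3]{Fi}}]\label{thm:fishbein}
Let $a\ge2$ be an integer and $b>1$ a specified number with $a\nsim b$. If $\mu$ is an ergodic $T_a$-invariant probability measure of positive entropy, then
\[
\int\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n=0}^{N-1}e_m(T_b^nx)\Bigr|\,d\mu(x)\longrightarrow0\qquad\text{as }|m|\to\infty.
\]
\end{thm}

He deduced that, when $b$ is not an integer, no such $\mu$ is also $T_b$-invariant. For irrational $b$ this consequence now has a direct proof, with no entropy assumption, due to Zhao \cite{Zh}. That proof needs joint invariance and does not give Theorem \ref{thm:fishbein}.

The only proof of Theorem \ref{thm:fishbein} that we know is the original one. It disintegrates the natural extension of $\mu$ over the past and uses three results from \cite{Ho}: a martingale comparison of orbits with conditional measures, an ergodic theorem along the times $\fl{\alpha n}$, and a Fourier estimate for randomly scaled measures. It then controls the discontinuities of $T_b^n$ by means of specification. The resulting decay is too slow to identify the limit, and the following was left open in \cite[Problem 1.2]{Fi}; see also \cite[Section 4.2]{Al}.

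\begin{problem}\label{prob}
With $a$ and $\mu$ as above and any real $b>1$ with $a\nsim b$, does $\mu$-a.e.\ point equidistribute for $\nu_b$ under $T_b$?
\end{problem}

\subsection{Results}

Our route to Theorem \ref{thm:fishbein} is to answer Problem \ref{prob} directly, which needs none of the tools just listed. The argument is the same when $a$ is not an integer.

\begin{thm}\label{thm:main}
Let $a,b>1$ be real numbers with $a\nsim b$, and let $\mu$ be an ergodic $T_a$-invariant probability measure with entropy $h>0$. Then $\mu$-a.e.\ $x$ equidistributes for $\nu_b$ under $T_b$.
\end{thm}

Since $\nu_b$ is absolutely continuous, Theorem \ref{thm:fishbein} follows by the Riemann--Lebesgue lemma. In Section \ref{sec:cor} we record the rate, which improves \cite[Theorem 1.5]{Fi} without its extra hypotheses, and the consequence for rigidity.

\begin{cor}\label{cor:fourier}
Under the assumptions of Theorem \ref{thm:main}, for $\mu$-a.e.\ $x$ and all $m\ne0$,
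\[
\lim_{N\to\infty}\Bigl|\frac1N\sum_{n=0}^{N-1}e_m(T_b^nx)\Bigr|=|\hat\nu_b(m)|\le\frac{b}{\pi(b-1)|m|}.
\]
In particular Theorem \ref{thm:fishbein} holds, whether or not $b$ is specified.
\end{cor}

\begin{cor}\label{cor:rigid}
Let $a\nsim b$. If some probability measure is invariant under $T_a$ and $T_b$ and has positive entropy for $T_a$, then $\nu_a=\nu_b$. This cannot happen when $a$ is an integer and $b$ is not.
\end{cor}

The strategy for Theorem \ref{thm:main} is as follows. Put $\alpha=\log b/\log a$.
\begin{enumerate}
\item Suppose the theorem fails, and condition $\mu$ on a set of bad points whose measure is only polynomially small. This does not lower the entropy rate.
\item Sample two points whose digits agree, in both bases, down to a random scale, and magnify. This gives points $(Y,X)$ and $(Y',X')$ of the unit square on a line of slope $a^z$, with $z$ uniform.
\item Positive entropy makes the two points distinct, so together they determine the slope.
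\item Count entropy at resolution $b^{-L}$, up to $o(L)$. Given the first point, the second carries $L\log b$ from the slope and $h\alpha L$ from its position on the line. The coordinate $Y'$ accounts for at most $h\alpha L$. So $X'$ has the maximal entropy $L\log b$, and its law is $\nu_b$.
\end{enumerate}
Apart from elementary measure theory and entropy, the proof uses the theorems of Birkhoff and Shannon--McMillan--Breiman, the equidistribution of $\{n\alpha\}$, and the uniqueness of $\nu_b$ stated above.

\subsection{Acknowledgments}

The main idea is borrowed from work on Furstenberg's intersection conjecture, which was proved by Shmerkin \cite{Sh} and Wu \cite{Wu}. The skew product of Section \ref{sec:skew} is Furstenberg's \cite{Fu}. Step (4) is an entropy version of the proof by Austin \cite{Au}, which builds on Wu's. Austin uses both that the rotation has zero entropy and that two points determine a slope. What we add is the sampling in steps (1)--(3), which makes that count apply to typical orbits. The averaging in Step 2 of Section \ref{sec:proof} resembles Misiurewicz's proof of the variational principle. Lemmas \ref{lem:count} and \ref{lem:max} are versions of known facts, and we prove them in full.

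We also recall the abstract of a talk by M.~Wu, \emph{On normal numbers in fractals}, announcing results on normality in arbitrary real bases for $\times3$ invariant measures. We know of no written account. Theorem \ref{thm:main} may overlap with that work, and we claim no priority for its statement.

\section{Preliminaries}

\subsection{\texorpdfstring{$\beta$}{beta}-shifts}

The \emph{$\beta$-expansion} of $x\in[0,1)$ is $d_\beta(x)=(\fl{\beta T_\beta^{j-1}x})_{j\ge1}$. Let $\Sigma_\beta$ be the closure of the set of expansions in $\{0,\dots,\fl\beta\}^{\mathbb N}$. It is compact and invariant under the shift $\sigma$. Finite prefixes of its elements are called \emph{admissible} words.

The \emph{value} of a word or sequence $w$ is $v_\beta(w)=\sum_jw_j\beta^{-j}$. We have $v_\beta(d_\beta(x))=x$, so every suffix of an admissible word has value less than $1$. The map $v_\beta:\Sigma_\beta\to[0,1]$ is continuous, and the value of $\xi\in\Sigma_\beta$ is within $\beta^{-L}$ of the value of $\xi_1\dots\xi_L$. If $x$ and $x'$ have the same first $n$ digits, then
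\begin{equation}\label{eq:linear}
T_\beta^nx-T_\beta^nx'=\beta^n(x-x').
\end{equation}

The next bound is a variant of the counts in \cite{Re,BW}.

\begin{lem}\label{lem:count}
Let $C=\beta/(\beta-1)$. An interval of length $t$ contains the values of at most $C\beta^Lt+L+1$ admissible words of length $L$.
\end{lem}

\begin{proof}
Let $w<w'$ lexicographically be admissible words of length $j$, with $w'_j\ne0$. Lowering the last digit of $w'$ by one gives a word $u\ge w$. Since suffixes of $w$ have value less than $1$, it follows that $v_\beta(w)\le v_\beta(u)=v_\beta(w')-\beta^{-j}$. So the interval contains the values of at most $\beta^jt+1$ admissible words of length $j$ that end in a nonzero digit. Every admissible word of length $L$ other than $0^L$ is such a word, for some $j\le L$, followed by zeros. Now sum over $j$.
\end{proof}

\subsection{Entropy theory}

We write $H(R\mid V)$ for the conditional Shannon entropy of finite-valued random variables. Suppose that events $A_1,\dots,A_r$ partition the probability space, and that on $A_i$ each value of $V$ is compatible with at most $n_i$ values of $R$. Conditioning on which event occurs gives
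\begin{equation}\label{eq:cases}
H(R\mid V)\le\log r+\sum_i\pr(A_i)\log n_i.
\end{equation}

Let $I_k(x)$ be the set of points with the same first $k$ digits as $x$ in base $a$. For $\mu$ as in Theorem \ref{thm:main}, the Shannon--McMillan--Breiman theorem states that
\begin{equation}\label{eq:smb}
-\tfrac1k\log\mu(I_k(x))\longrightarrow h\qquad\text{for $\mu$-a.e. }x.
\end{equation}
Hence there are sets of at most $e^{hk+o(k)}$ words of length $k$, the \emph{typical} words, that contain the first $k$ digits of $x$ with $\mu$-probability tending to $1$.

The next lemma is the uniqueness of the measure of maximal entropy, due to Takahashi \cite{Ta} and Hofbauer \cite{Hof}.

\begin{lem}\label{lem:max}
Let $\xi\in\Sigma_b$ be random with a $\sigma$-invariant law. If $H(\xi_1\dots\xi_L)\ge L\log b-o(L)$, then $X=v_b(\xi)$ has law $\nu_b$.
\end{lem}

\begin{proof}
By subadditivity, $H(\xi_1\dots\xi_L)\ge L\log b$ for every $L$. Let $J$ be a finite union of intervals, of total length $|J|>0$. By Lemma \ref{lem:count}, $\xi_1\dots\xi_L$ takes at most $(C|J|+o(1))b^L$ values on the event $X\in J$, and at most $(C+o(1))b^L$ values in all. Applying \eqref{eq:cases} and letting $L\to\infty$ gives
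\[
\pr(X\in J)\log(1/|J|)\le\log(2C).
\]
This bound passes to open sets $J$, so the law of $X$ is absolutely continuous. The variable $v_b(\sigma\xi)=bX-\xi_1$ has the same law, so it is a.s.\ less than $1$ and equals $T_bX$. Thus the law of $X$ is also $T_b$-invariant, and it must be $\nu_b$.
\end{proof}

\subsection{A skew product (due to Furstenberg)}\label{sec:skew}

Fix $a\nsim b$ and $\alpha=\log b/\log a$. On the compact space $\Omega=\mathbb R/\mathbb Z\times\Sigma_b\times\Sigma_a$, with the first coordinate represented in $[0,1)$, let
\[
U(z,\xi,\eta)=\bigl(\{z+\alpha\},\ \sigma\xi,\ \sigma^{\fl{z+\alpha}}\eta\bigr).
\]
Define the following functions on $\Omega$:
\begin{gather*}
X=v_b(\xi),\qquad Y=v_a(\eta),\qquad Z_L=\fl{Mz}\quad\text{where }M=\lceil b^L\rceil,\\
P_L=\xi_1\dots\xi_L,\qquad Q_L=\eta_1\dots\eta_{\fl{z+\alpha L}},\qquad W_L=(P_L,Q_L).
\end{gather*}
Thus $W_L$ is the pair of words deleted by $U^L$. Since $a^\alpha=b$, the functions $P_L,Q_L,Z_L$ determine $X,Y,z$ respectively up to $O(b^{-L})$.

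The digits say almost nothing about $z$, because a rotation has zero entropy (compare \cite[Section 4]{Au}).

\begin{lem}\label{lem:rot}
For every $U$-invariant probability measure, $H(Z_L\mid W_L)\ge L\log b-o(L)$.
\end{lem}

\begin{proof}
As $\alpha$ is irrational, $z$ is uniform and $H(Z_L)=\log M$. The pair $(W_L,W_K\circ U^L)$ determines $W_{L+K}$, so $g=\lim H(W_L)/L$ exists by subadditivity. The tuple $(Z_L\circ U^{iL})_{0\le i<K}$ takes at most $KM$ values, because $KM$ points cut the circle into at most $KM$ arcs. Conditioning on this tuple,
\[
H(W_{KL})\le\log(KM)+K\,H(W_L\mid Z_L).
\]
Divide by $K$ and let $K\to\infty$ to get $H(W_L\mid Z_L)\ge gL$. Therefore
\[
H(Z_L\mid W_L)=H(Z_L)+H(W_L\mid Z_L)-H(W_L)\ge L\log b-o(L).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $x\in[0,1)$ put
\[
\omega_n(x)=U^n\bigl(0,d_b(x),d_a(x)\bigr)=\bigl(\{n\alpha\},\ d_b(T_b^nx),\ d_a(T_a^{\fl{n\alpha}}x)\bigr),
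\]
and let $D_n(x)=W_n(\omega_0(x))$. This records the first $n$ digits of $x$ in base $b$ and the first $\fl{n\alpha}$ digits in base $a$.

\subsection*{Step 1: conditioning on bad points}

Suppose the theorem fails. Since $C[0,1]$ is separable, there are a real $f\in C[0,1]$, an $\varepsilon>0$ and a set $G$ with $\mu(G)>0$ such that every $x\in G$ satisfies
\begin{equation}\label{eq:bad}
\frac1N\sum_{n=0}^{N-1}f(T_b^nx)\ge\int f\,d\nu_b+\varepsilon
\end{equation}
for infinitely many $N$. By Egorov's theorem we may shrink $G$, keeping $\mu(G)>0$, so that the convergence on $G$ is uniform in \eqref{eq:smb}, and also in Birkhoff's theorem for the frequency of each word in $d_a(x)$.

Let $E_N$ be the set of $x\in G$ satisfying \eqref{eq:bad}. By the Borel--Cantelli lemma, $\mu(E_N)\ge N^{-2}$ for infinitely many $N$, and we consider only these $N$. Let $\rho_N=\mu(\,\cdot\mid E_N)$, and let $F_N(n)$ be the entropy of $D_n$ under $\rho_N$. Each value of $D_N$ has $\rho_N$-probability at most $N^2e^{-h\alpha N+o(N)}$, so
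\begin{equation}\label{eq:total}
F_N(N)\ge h\alpha N-o(N).
\end{equation}

\subsection*{Step 2: two points on a line}

Choose $n$ uniformly from $\{0,\dots,N-1\}$ and, independently, $x$ with law $\rho_N$. Then choose $x'$ according to $\rho_N$ conditioned on $D_n(x')=D_n(x)$. The pairs $(n,x)$ and $(n,x')$ have the same law. Along a subsequence of $N$, the pair $(\omega_n(x),\omega_n(x'))$ converges in law to a random pair
\[
\omega=(z,\xi,\eta),\qquad\omega'=(z,\xi',\eta').
\]
We regard $X,Y,W_L,\dots$ as functions of $\omega$, and use primes for the same functions of $\omega'$. The limit has four properties.
\begin{enumerate}
\item[(A)] $\omega$ and $\omega'$ have the same law, this law is $U$-invariant, and $\ev f(X')\ge\int f\,d\nu_b+\varepsilon$.
\item[(B)] $X-X'=a^z(Y-Y')$ almost surely.
\item[(C)] $H(W_L'\mid Z_L,W_L)\ge h\alpha L$ for every $L$.
\item[(D)] There are sets $\mathcal Q_L$ of at most $e^{h\alpha L+o(L)}$ words with $\pr(Q_L'\in\mathcal Q_L)\to1$.
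\end{enumerate}

To check them, note first that $z$ is uniform, since $\{n\alpha\}$ equidistributes. Each of $U$, $W_L$, $Z_L$ and $a^z$ is continuous except at finitely many values of $z$. Their discontinuities are therefore null and do not affect the passage to the limit.

(A) The law of $\omega_n(x)$ is within $2/N$ of its image under $U$ in total variation, so the limit is invariant. The inequality comes from \eqref{eq:bad}.

(B) Before the limit, \eqref{eq:linear} gives $X-X'=b^n(x-x')$ and $Y-Y'=a^{\fl{n\alpha}}(x-x')$, and $b^n=a^{\{n\alpha\}}a^{\fl{n\alpha}}$.

(C) Before the limit, $(n,D_{n+L}(x))$ determines $(Z_L,W_L)$. Given $n$ and $D_n(x')$, the variables $W_L'$ and $D_{n+L}(x')$ determine each other. By the choice of $x'$ and the chain rule,
\begin{align*}
H(W_L'\mid Z_L,W_L)&\ge H\bigl(W_L'\mid n,D_{n+L}(x)\bigr)\\
&=\frac1N\sum_{i=0}^{N-1}\bigl(F_N(i+L)-F_N(i)\bigr)\ge\frac LN\bigl(F_N(N)-F_N(L)\bigr).
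\end{align*}
The last step holds because the sum telescopes and $F_N$ is nondecreasing. Now use \eqref{eq:total} and the fact that $F_N(L)$ is bounded in $N$.

(D) An integer equals $\fl{n\alpha}$ for at most $1+1/\alpha$ values of $n$. Word frequencies converge uniformly on $G$, so in the limit $\eta'$ begins with a given word with probability at most $1+\alpha$ times the $\mu$-probability that $d_a(x)$ does. Hence the first $\fl{\alpha L}$ digits of $\eta'$ are typical with probability tending to $1$. The word $Q_L'$ has at most one further digit.

\medskip
From now on we work with the limit pair and let $L\to\infty$. We drop the subscript $L$ from $P,Q,W,Z$. Each of these takes $e^{O(L)}$ values.

\subsection*{Step 3: the points are distinct}

Let $p=\pr(Y=Y')$. By (B), the triple $(Z,W,Q')$ determines $X'$ up to $O(b^{-L})$, so by Lemma \ref{lem:count} it leaves $O(L)$ possibilities for $P'$. With (C), this gives
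\[
h\alpha L\le H(W'\mid Z,W)\le H(Q'\mid Q)+O(\log L).
\]
We bound $H(Q'\mid Q)$ by \eqref{eq:cases}, using three events.
\begin{itemize}
\item If $Y=Y'$, then $Q$ determines $Y'$ up to $O(a^{-\alpha L})$. As $Q'$ has the same length as $Q$, Lemma \ref{lem:count} leaves $O(L)$ possibilities for $Q'$.
\item If $Y\neq Y'$ and $Q'\in\mathcal Q_L$, there are at most $e^{h\alpha L+o(L)}$ possibilities. This event has probability at most $1-p$.
\item The remaining event has probability $o(1)$, by (D).
\end{itemize}
Thus $h\alpha L\le(1-p)h\alpha L+o(L)$. Since $h>0$, we get $p=0$.

\subsection*{Step 4: the entropy count}

On the event $|Y-Y'|\ge1/L$, the pair $(W,W')$ determines the slope $a^z=(X-X')/(Y-Y')$ up to $O(Lb^{-L})$, and so leaves $O(L)$ possibilities for $Z$. By Step 3 the complementary event has probability $o(1)$. Hence \eqref{eq:cases} gives $H(Z\mid W,W')=o(L)$.

Expand $H(Z,W'\mid W)$ by the chain rule in both orders, and apply Lemma \ref{lem:rot} and (C):
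\begin{align*}
H(P')+H(Q')\ge H(W'\mid W)&=H(Z\mid W)+H(W'\mid Z,W)-H(Z\mid W,W')\\
&\ge L\log b+h\alpha L-o(L).
\end{align*}
By (D) and \eqref{eq:cases}, $H(Q')\le h\alpha L+o(L)$. Therefore $H(P')\ge L\log b-o(L)$. The law of $\xi'$ is $\sigma$-invariant by (A), so Lemma \ref{lem:max} shows that $X'$ has law $\nu_b$. This contradicts the inequality in (A). \qed

\section{Proof of Corollaries \ref{cor:fourier} and \ref{cor:rigid}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:fourier}]
The equality is Theorem \ref{thm:main} with $f=e_m$. By \cite{Pa}, the density of $\nu_b$ is
\[
c^{-1}\sum_{n\ge0}b^{-n}\mathbf 1_{[0,t_n)},\qquad t_0=1,\quad t_{n+1}=\{bt_n\},
\]
where the normalizing constant $c$ is at least $1$ because of the term $n=0$. Since $|\int_0^te_m(x)\,dx|\le1/(\pi|m|)$ for every $t$, the bound follows. Integrating it against $\mu$ gives Theorem \ref{thm:fishbein}.
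\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Let $\mu$ be such a measure. A positive proportion of its $T_a$-ergodic components have positive entropy. By Theorem \ref{thm:main}, the points that equidistribute for $\nu_b$ under $T_b$ then have $\mu$-measure $\kappa>0$. For continuous $f\ge0$, invariance under $T_b$ and Fatou's lemma give $\int f\,d\mu\ge\kappa\int f\,d\nu_b$. So the absolutely continuous part $\mu_0$ of $\mu$ is nonzero.

The image of $\mu_0$ under either map is absolutely continuous and at most $\mu$, hence at most $\mu_0$. It has the same mass as $\mu_0$, so it equals $\mu_0$. Thus $\mu_0$ is proportional to both $\nu_a$ and $\nu_b$, and $\nu_a=\nu_b$.

If $a$ is an integer, then $\nu_a$ is Lebesgue measure. If $b$ is not an integer, Lebesgue measure is not $T_b$-invariant, because $T_b^{-1}[0,\{b\})$ has length $(\fl b+1)\{b\}/b>\{b\}$.
\end{proof}

\end{document}
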